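\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Symplectic cuts and the Mayer--Vietoris sequence]
{Symplectic cuts of K\"ahler manifolds and the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braverman's Morse-type inequalities, which compare the
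cohomology of an $S^1$-equivariant holomorphic vector bundle over a compact K\"ahler
manifold with that of the induced bundle over the union of the two symplectic cuts.

In each weight, the two cohomologies are computed by Mayer--Vietoris sequences from the
same finite dimensional spaces, and cutting replaces at most one of the two restriction
maps by zero. The inequalities, together with a formula for the error term, follow by
comparing ranks.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introd}

Let the circle act on a compact K\"ahler manifold $M$, holomorphically and with a moment
map $\mu$, and suppose that the action on $\mu^{-1}(0)$ is free. Lerman's cuts $M_+$ and
$M_-$, \cite{Lerman}, both contain the reduced space $M_{red}$ as a hypersurface. Gluing
them along it gives a singular complex space $M_{cut}$. An equivariant holomorphic vector
bundle $E$ over $M$ determines a bundle over each of these spaces.

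Braverman \cite{Br} proved that the cohomology of $M_{cut}$ dominates that of $M$ in the
sense of the strong Morse inequalities. He deduced inequalities between the cohomology of
$M$, $M_\pm$ and $M_{red}$, which Wu and Zhang \cite{WuZhang} had conjectured for a
pre-quantum line bundle. His proof constructs a degeneration of $M$ to $M_{cut}$,
identifies its fibers and shows that it is flat. The inequalities then come from an
equivariant Morse-type form of Grauert's semicontinuity theorem.

Here we prove both results, for an arbitrary $E$, without a degeneration and without
semicontinuity. The manifold $M$ is covered by two open sets
$U_\pm=\CC^*\cdot\{\pm\mu>0\}$, whose intersection is a principal $\CC^*$-bundle $M_s$
over $M_{red}$. The space $M_{cut}$ is covered by disjoint copies of the same two sets
and by a bundle over $M_{red}$ with fiber $\{z_+z_-=0\}\subset\CC^2$. Along a fiber of
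$M_s$ a holomorphic section of weight $k$ is a multiple of $z^k$, and the sign of $k$
decides whether it extends to $z=0$ or to $z=\infty$. As a result, if $r_\pm$ denote the
restriction maps in cohomology from $U_\pm$ to $M_s$, then in weight $k$ the
Mayer--Vietoris map $(a_+,a_-)\mapsto r_+a_+-r_-a_-$ of $M$ is replaced for $M_{cut}$ by
\[
  -r_-a_-\quad(k>0),\qquad r_+a_+-r_-a_-\quad(k=0),\qquad r_+a_+\quad(k<0).
\]
The rank can only drop, and the drop is the error term in the inequalities. Apart from
the definitions, we use only the Dolbeault lemma, basic sheaf cohomology, and the finite
dimensionality of the cohomology of a vector bundle over a compact complex manifold.

Several of the ingredients are known. The open cover of $M_\pm$ that we use is due to
Edidin and Graham \cite[Theorem~1]{EG} in the algebraic setting. For K\"ahler manifolds
the isomorphism $M_\pm\setminus M_{red}\cong U_\pm$ appears in Burns, Guillemin and Lerman
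\cite[Theorem~2.1]{BGL}. We include the few lines of proof. The closest argument to ours
is that of Wu \cite{Wu}, who compared $M$ and $M_\pm$ weight by weight through a common
open subset. He treats the pre-quantum line bundle, for which he obtains a sharper result,
and he relies on a spectral sequence built from the Bia\l ynicki-Birula decomposition. The
idea that removing a subvariety does not affect cohomology in a suitable range of weights
is also central to Teleman's work \cite{Teleman}. What we add is the comparison of the two
Mayer--Vietoris sequences, which needs no information about $E$ or about the fixed points
in $M$.

Section~\ref{S:main} contains the definitions and the statements. The two covers are
described in Section~\ref{S:cover}, and their Mayer--Vietoris sequences are compared in
Section~\ref{S:proof}.

\section{Main results}\label{S:main}

We keep the setting and the signs of \cite{Br}. Compactness of $M$ is a tacit assumption
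there; it guarantees that the characters below are defined.

\subsection{Weights and characters}
Write the elements of $S^1$ as $\lam=e^{-i\theta}$. A vector in a representation has
\emph{weight} $k\in\ZZ$ if each $\lam$ multiplies it by $\lam^k$. A finite dimensional
representation $R$ with weight spaces $R_k$ has the character
\[
  \ch R=\sum_k(\dim R_k)\,e^{-ik\theta}\ \in\ \calL=\ZZ[e^{i\theta},e^{-i\theta}].
\]
For $Q\in\calL[t]$, the notation $Q\ge0$ means that every monomial $t^pe^{-ik\theta}$ has
a nonnegative coefficient in $Q$. The circle acts on sections of an equivariant bundle by
$(\lam\cdot f)(x)=\lam\cdot(f(\lam^{-1}x))$, and similarly on forms.

\subsection{The reduced space}\label{SS:red}
Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $n$ with a
holomorphic Hamiltonian circle action. Thus $\iota_V\omega=d\mu$, where
$V(x)=\frac{d}{ds}\big|_{s=0}\,\lam x$ for $\lam=e^{is}$. We suppose that $0$ is a regular
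value of $\mu$ and that the action on $\mu^{-1}(0)$ is free. Let $E$ be an equivariant
holomorphic vector bundle over $M$. The actions on $M$ and $E$ extend to holomorphic
actions of $\CC^*$, and for real $s$
\begin{equation}\label{E:flow}
  \frac{d}{ds}\,\mu(e^sx)=\omega(V,-JV)=-|V(e^sx)|^2 .
\end{equation}

Recall from \cite{GS} how $M_{red}=\mu^{-1}(0)/S^1$ is made into a complex manifold. The
\emph{stable set} $M_s=\CC^*\cdot\mu^{-1}(0)$ is open, $M_{red}=M_s/\CC^*$, and
$M_s\to M_{red}$ is a holomorphic principal $\CC^*$-bundle. One puts
$E_{red}=(E|_{M_s})/\CC^*$.

\subsection{The cuts and their union}
Let $\CC^*$ act on $M\times\CC_\pm$ by $(x,z)\mapsto(\lam x,\lam^{\pm1}z)$. The moment map
is $\mu(x)\mp\frac12|z|^2$. The \emph{symplectic cuts} are the corresponding reduced spaces
\[
  M_\pm=(M\times\CC_\pm)_s/\CC^* .
\]
They are compact complex manifolds, and the pull-back of $E$ descends to bundles $E_\pm$
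over them. We write $[x,z]$ for the orbit of $(x,z)$. The circle acts on $M_\pm$ by
$\lam[x,z]=[\lam x,z]$, and on $E_\pm$ in the same way. The points $[x,0]$ form a copy of
$M_{red}$, over which $E_\pm$ is $E_{red}$ with the trivial action.

Set $M_{cut}=M_+\cup_{M_{red}}M_-$ and let $E_{cut}$ be the bundle glued from $E_\pm$. A
holomorphic section of $E_{cut}$ is a pair of holomorphic sections of $E_\pm$ that agree
on $M_{red}$. Hence the difference of the restrictions to $M_{red}$ gives an exact
sequence of sheaves
\begin{equation}\label{E:sheaves}
  0\to\calO(E_{cut})\to\calO(E_+)\oplus\calO(E_-)\to\calO(E_{red})\to0 .
\end{equation}
If $Y$ is open in one of the spaces $M$, $M_\pm$, $M_{red}$, $M_{cut}$, we write $H^p(Y)$
for its cohomology with coefficients in the sheaf of holomorphic sections of the
corresponding bundle.

\begin{Thm}[Braverman {\cite[Theorem~2.7]{Br}}]\label{T:main}
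For some $Q\in\calL[t]$ with $Q\ge0$,
\begin{equation}\label{E:main}
  \sum_{p=0}^nt^p\ch H^p(M_{cut})=\sum_{p=0}^nt^p\ch H^p(M)+(1+t)\,Q(\theta,t).
\end{equation}
\end{Thm}

\begin{Rem}\label{R:Q}
The proof, given in Section~\ref{S:proof}, also computes $Q$. The open sets
\[
  U_\pm=\CC^*\cdot\{x\in M:\ \pm\mu(x)>0\}
\]
contain $M_s$. Let $I_\pm^{p,k}\subset H^p(M_s)$ consist of the classes of the restrictions
of $\db$-closed $E$-valued $(0,p)$-forms of weight $k$ on $U_\pm$. Then
$Q=\sum q_{p,k}\,t^pe^{-ik\theta}$, where
\begin{equation}\label{E:q}
  q_{p,k}=\begin{cases}
    \dim\,(I_+^{p,k}+I_-^{p,k})/I_-^{p,k},& k>0,\\
    0,& k=0,\\
    \dim\,(I_+^{p,k}+I_-^{p,k})/I_+^{p,k},& k<0.
  \end{cases}
\end{equation}
In particular, the invariant parts of $H^p(M)$ and $H^p(M_{cut})$ have the same dimension
for every $E$ and every $p$.
\end{Rem}

\subsection{Passing to the smooth pieces}
The inequalities of Wu and Zhang follow from Theorem~\ref{T:main} as in \cite{Br}. Let
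$m_p$ be the rank of the map $H^p(M_+)\oplus H^p(M_-)\to H^p(M_{red})$, and put $m_{-1}=0$.
The circle acts trivially on the target, so the long exact sequence of \eqref{E:sheaves}
gives
\begin{multline*}
  \ch H^p(M_+)+\ch H^p(M_-)+\dim H^{p-1}(M_{red})\\
  =\ch H^p(M_{cut})+m_p+m_{p-1}.
\end{multline*}
Multiply by $t^p$, sum over $p$ and use \eqref{E:main}. With $Q'=Q+\sum m_pt^p$ we obtain

\begin{Thm}[Braverman {\cite[Theorem~2.11]{Br}}]\label{T:WZ}
For some $Q'\in\calL[t]$ with $Q'\ge0$,
\begin{multline*}
  \sum_{p=0}^nt^p\big(\ch H^p(M_+)+\ch H^p(M_-)\big)
     +\sum_{p=0}^{n-1}t^{p+1}\dim H^p(M_{red})\\
  =\sum_{p=0}^nt^p\ch H^p(M)+(1+t)\,Q'(\theta,t).
\end{multline*}
\end{Thm}

At $t=-1$ this is the K\"ahler case of the gluing formula of \cite{DGMW}.

\subsection{Example}
We test \eqref{E:q} on the example of \cite{Br}. Let $M=\CC P^1$ with the rotation action,
cut along the equator, and let $E=M\times\CC$, where $\CC$ has weight $r>0$. Here $U_\pm$
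are the two affine charts and $M_s=\CC^*$, so only $p=0$ contributes to $Q$. The
holomorphic sections over $U_+$ have weights $k\le r$, and those over $U_-$ have weights
$k\ge r$. Thus \eqref{E:q} gives $Q=\sum_{k=1}^{r-1}e^{-ik\theta}$.

On the other hand, $E_\pm$ has degree $\pm r$ on $M_\pm\cong\CC P^1$. One finds from
\eqref{E:sheaves} that $H^0(M_{cut})$ has weights $1,\dots,r$ and $H^1(M_{cut})$ has
weights $1,\dots,r-1$. Since $H^0(M)$ is a line of weight $r$ and $H^1(M)=0$, this agrees
with \eqref{E:main}.

\section{The two covers}\label{S:cover}

In this section we cover $M$ and $M_{cut}$ by invariant open sets. Besides $U_\pm$ we need
\[
  L_\pm=(M_s\times\CC_\pm)/\CC^*,
\]
the total spaces of two line bundles over $M_{red}$.

\begin{Lem}[cf.\ \cite{EG,BGL}]\label{L:cover}
\textup{(a)} $U_+\cup U_-=M$ and $U_+\cap U_-=M_s$.

\textup{(b)} The map $j_\pm(x)=[x,1]$ is an equivariant biholomorphism of $U_\pm$ onto
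$M_\pm\setminus M_{red}$, and it lifts to an equivariant isomorphism of $E$ with $E_\pm$.
The set $L_\pm$ is an open neighborhood of $M_{red}$ in $M_\pm$, and
$j_\pm^{-1}(L_\pm)=M_s$.
\end{Lem}

\begin{proof}
(a) If $\mu(x)=0$, then $V(x)\ne0$, so $\mu(e^sx)$ changes sign at $s=0$ by \eqref{E:flow}.
Therefore $M_s\subset U_+\cap U_-$ and $U_+\cup U_-=M$. Conversely, an orbit on which $\mu$
takes both signs meets $\mu^{-1}(0)$.

(b) We treat the upper sign; the other case is symmetric. The point $(x,z)$ is stable if
and only if
\[
  h(s)=\mu(e^sx)-\tfrac12e^{2s}|z|^2
\]
has a real zero. For $z=0$ this means $x\in M_s$. For $z\neq0$ it means $x\in U_+$. Indeed,
$\mu(e^sx)>0$ at a zero of $h$. Conversely, if $x\in U_+$, then $h(s)>0$ for $s\ll0$ and
$h(s)<0$ for $s\gg0$, because $\mu(e^sx)$ is nonincreasing and somewhere positive. Thus
\[
  (M\times\CC_+)_s=(U_+\times\CC^*)\cup(M_s\times\CC).
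\]
All the assertions follow on dividing by $\CC^*$. The inverse of $j_+$ is
$[x,z]\mapsto z^{-1}x$, and the lift of $j_+$ to $E$ is $v\mapsto[v,1]$.
\end{proof}

From now on we identify $U_\pm$ with its image under $j_\pm$, and we put
$N=L_+\cup L_-\subset M_{cut}$. By the lemma, we have an open cover
\begin{equation}\label{E:cover}
  M_{cut}=(U_+\sqcup U_-)\cup N,\qquad (U_+\sqcup U_-)\cap N=M_s\sqcup M_s .
\end{equation}

\subsection{Local coordinates}\label{SS:coord}
The spaces $M_s$, $L_\pm$ and $N$ are fibered over $M_{red}$. Call a coordinate polydisc
$W\subset M_{red}$ \emph{small} if there are a holomorphic section $\sigma:W\to M_s$ and a
holomorphic frame $v_i(w)\in E_{\sigma(w)}$. Small polydiscs form a basis of the topology.
The map $(w,z_\pm)\mapsto[\sigma(w),z_\pm]$ identifies $L_\pm|_W$ with $W\times\CC$, and
$[v_i(w),z_\pm]$ is an invariant frame of $E_\pm$.

For $z\in\CC^*$ we have $j_\pm(z^{-1}\sigma(w))=[\sigma(w),z^{\pm1}]$, and likewise for the
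$v_i$. So we give the point $z^{-1}\sigma(w)$ the coordinates $(w,z)$. Then
\[
  M_s|_W=W\times\CC^*,\qquad z_+=z,\qquad z_-=z^{-1},
\]
and the two frames restrict to the same frame of $E$. In this frame the circle acts on
sections by $(\lam\cdot f)(w,z)=f(w,\lam z)$.

\section{Mayer--Vietoris sequences. Proof of Theorem~\ref{T:main}}\label{S:proof}

Throughout this section the weight $k\in\ZZ$ is fixed.

\subsection{Cohomology of a given weight}\label{SS:dolb}
We first set up the standard facts that we need. The Dolbeault lemma is used in the
following form: on a product of discs and copies of $\CC$ and $\CC^*$, every smooth
$\db$-closed $(0,p)$-form with $p>0$ is $\db$-exact (see \cite[Ch.~0, \S2]{GH}, or
\cite[Corollary~4.2.6]{Hor} for a more general statement).

For $Y$ open in $M$, $M_\pm$ or $M_{red}$, let $\Omega^\bullet(Y)$ be the Dolbeault complex
of the corresponding bundle. For $Y$ open in $M_{cut}$, let $\Omega^\bullet(Y)$ consist of
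the pairs of forms on $Y\cap M_\pm$ with the same pull-back to $Y\cap M_{red}$. Forms extend
from a closed submanifold, so we have an exact sequence
\begin{equation}\label{E:forms}
  0\to\Omega^\bullet(Y)\to\bigoplus_\pm\Omega^\bullet(Y\cap M_\pm)
   \to\Omega^\bullet(Y\cap M_{red})\to0 .
\end{equation}
As complexes of sheaves, the last two terms resolve the last two terms of
\eqref{E:sheaves}. Hence the first term resolves $\calO(E_{cut})$. It admits partitions of
unity, given by continuous functions that are smooth on $M_+$ and on $M_-$. So in all cases
$\Omega^\bullet(Y)$ computes $H^\bullet(Y)$, and a cover by two open sets gives the usual
Mayer--Vietoris short exact sequence of complexes.

For an $S^1$-invariant $Y$, let $\Omega_k^\bullet(Y)$ be the subcomplex of forms of weight
$k$, and let $H_k^p(Y)$ be its cohomology. The projection onto this subcomplex,
\[
  \alpha\mapsto\int_{S^1}\lam^{-k}\,(\lam\cdot\alpha)\,dm(\lam)
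  \qquad(m\text{ the normalized Haar measure}),
\]
commutes with $\db$ and with restrictions. Therefore $H^p_k(Y)$ is a direct summand of
$H^p(Y)$, and \emph{the groups $H_k^p$ have a Mayer--Vietoris sequence for every cover by
two invariant open sets}. For $Y=M$ or $M_{cut}$ the space $H^p(Y)$ is finite dimensional
(in the second case by \eqref{E:sheaves}). The exact forms are then a closed subspace, so
the integral passes to cohomology, and $H^p_k(Y)$ is the weight $k$ subspace of $H^p(Y)$.

\medskip
The next lemma is the only computation in the proof. Put
\[
  (\eps_+,\eps_-)=\begin{cases}(0,1),&k>0,\\ (1,1),&k=0,\\ (1,0),&k<0,\end{cases}
  \qquad\quad \eps(b_+,b_-)=\eps_+b_+-\eps_-b_- .
\]

\begin{Lem}\label{L:Laurent}
Let $\rho$ denote restriction from $N$ to $M_s\sqcup M_s$. For each $p$, the space
$H^p_k(M_s)$ is finite dimensional and the sequence
\[
  0\to H^p_k(N)\xrightarrow{\ \rho\ }H^p_k(M_s)\oplus H^p_k(M_s)
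   \xrightarrow{\ \eps\ }H^p_k(M_s)\to0
\]
is exact.
\end{Lem}

\begin{proof}
For $W$ open in $M_{red}$, let $\calF(W)$ and $\calG(W)$ be the spaces of holomorphic
sections of weight $k$ over $M_s|_W$ and over $N|_W$ respectively. These are sheaves on
$M_{red}$.

Let $W$ be small. By the Dolbeault lemma, $W$, $W\times\CC$ and $M_s|_W=W\times\CC^*$ have no
higher cohomology. By \eqref{E:forms} neither has $N|_W$, since holomorphic functions extend
from $W\times\{0\}$ to $W\times\CC$. Hence the complexes of sheaves
$W\mapsto\Omega^\bullet_k(M_s|_W)$ and $W\mapsto\Omega_k^\bullet(N|_W)$ are resolutions of
$\calF$ and $\calG$. They are fine, as their terms are modules over the smooth functions on
$M_{red}$. Thus, compatibly with $\rho$,
\[
  H^p_k(M_s)=H^p(M_{red},\calF),\qquad H^p_k(N)=H^p(M_{red},\calG).
\]

In the coordinates of Section~\ref{SS:coord}, the elements of $\calF(W)$ are the sections
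$f(w)z^k$ with $f$ a holomorphic vector function. So $\calF$ is locally free of finite rank,
and its cohomology is finite dimensional. A pair of such sections,
\[
  f_+(w)z^k=f_+(w)z_+^{k},\qquad f_-(w)z^k=f_-(w)z_-^{-k},
\]
comes from a (necessarily unique) element of $\calG(W)$ exactly when they extend
holomorphically to $z_+=0$ and $z_-=0$ respectively, with equal values there. For $k>0$ this
says $f_-=0$, for $k=0$ it says $f_+=f_-$, and for $k<0$ it says $f_+=0$. In other words,
\[
  0\to\calG\xrightarrow{\ \rho\ }\calF\oplus\calF\xrightarrow{\ \eps\ }\calF\to0
\]
is exact. It splits, because one of the numbers $\eps_\pm$ is $1$. So it remains exact
after applying $H^p(M_{red},\,\cdot\,)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Put $A^p=H^p_k(U_+)\oplus H^p_k(U_-)$ and $B^p=H^p_k(M_s)$. Let $r_\pm:H^p_k(U_\pm)\to B^p$
be the restriction maps; their images are the spaces $I_\pm^{p,k}$ of Remark~\ref{R:Q}.
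Define $d^p,d^p_{cut}:A^p\to B^p$ by
\[
  d^p(a_+,a_-)=r_+a_+-r_-a_-,\qquad d^p_{cut}(a_+,a_-)=\eps_+r_+a_+-\eps_-r_-a_- .
\]
The Mayer--Vietoris sequence of $M=U_+\cup U_-$ is
\[
  \cdots\to H^p_k(M)\to A^p\xrightarrow{\ d^p\ }B^p\to H^{p+1}_k(M)\to\cdots .
\]
Since $H^p_k(M)$ and $B^p$ are finite dimensional, so is $A^p$, and
\begin{equation}\label{E:M}
  \dim H^p_k(M)=\dim\ker d^p+\dim\coker d^{p-1}.
\end{equation}
The Mayer--Vietoris sequence of the cover \eqref{E:cover} is
\[
  \cdots\to H^p_k(M_{cut})\to A^p\oplus H^p_k(N)\xrightarrow{\ D^p\ }B^p\oplus B^p\to\cdots,
\]
where $D^p(a_+,a_-,c)=(r_+a_+,r_-a_-)-\rho(c)$. By Lemma~\ref{L:Laurent}, $\rho$ is injective
and $\eps$ identifies its cokernel with $B^p$. Dividing the source of $D^p$ by $H^p_k(N)$
and the target by the image of $\rho$ therefore changes neither the kernel nor the cokernel,
and it turns $D^p$ into $d^p_{cut}$. Hence
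\begin{equation}\label{E:Mcut}
  \dim H^p_k(M_{cut})=\dim\ker d_{cut}^p+\dim\coker d_{cut}^{p-1}.
\end{equation}

The image of $d^p$ is $I_+^{p,k}+I_-^{p,k}$. It contains the image
$\eps_+I_+^{p,k}+\eps_-I_-^{p,k}$ of $d^p_{cut}$. So $q_{p,k}=\rk d^p-\rk d^p_{cut}$ is
nonnegative and is given by \eqref{E:q}. Subtracting \eqref{E:M} from \eqref{E:Mcut}, we get
\[
  \dim H^p_k(M_{cut})-\dim H^p_k(M)=q_{p,k}+q_{p-1,k}\qquad\text{for all }p,
\]
where $q_{p,k}=0$ unless $0\le p\le n$. For all but finitely many $k$ the left hand side
vanishes for every $p$, and then so do the $q_{p,k}$. Thus
$Q=\sum q_{p,k}\,t^pe^{-ik\theta}$ lies in $\calL[t]$, is nonnegative, and satisfies
\eqref{E:main}. \hfill$\square$

\end{document}
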